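\documentclass[12pt,british]{article}
\usepackage{babel,amsmath,amssymb,amsthm,enumerate}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{rems}[thm]{Remarks}
\newcommand{\Z}{\mathbb Z}
\newcommand{\St}{\mathbb S^2}
\newcommand{\A}{\mathcal A}
\newcommand{\T}{\mathcal T}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\PMod}{\operatorname{PMod}}
\renewcommand{\thesection}{\thepart.\arabic{section}}
\makeatletter\@addtoreset{section}{part}\makeatother

\title{The splitting problem for the braid groups and mapping class groups of orientable surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\emph{We determine all $n$ and $m$ for which the homomorphism $B_{n,m}(M)\to B_n(M)$ that forgets $m$ strings admits a section, $M$ being a closed orientable surface (with $n\geq 3$ if $M=\St$). This solves, for orientable surfaces, the generalised splitting problem of Gonçalves and Guaschi. There is no section if $M$ has genus at least two and $n\geq 2$, and for the sphere we settle the outstanding case $n=5$.}

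\emph{These results come from a rigidity theorem for subgroups of finite index. Outside an explicit and optimal list of small surfaces, every section of the Birman exact sequence over such a subgroup keeps the new point next to a puncture. In particular, the closed surface of genus two is the only surface of genus at least two whose Birman sequence splits virtually.}
\end{abstract}

\section*{Introduction and statement of the main results}

Let $M$ be a closed, connected, orientable surface. The pure braid group $P_n(M)$ and the braid group $B_n(M)$ are the fundamental groups of the space $F_n(M)$ of ordered $n$-point configurations in $M$ and of its quotient by the symmetric group. For $m\geq 1$, let $B_{n,m}(M)$ be the subgroup of $B_{n+m}(M)$ that preserves the set of the first $n$ points. We call these points \emph{old}, and the other $m$ points \emph{new}. Forgetting the new points gives homomorphisms
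\begin{gather}
P_{n+1}(M)\longrightarrow P_n(M), \label{eq:pure}\\
B_{n,m}(M)\longrightarrow B_n(M). \label{eq:mixed}
\end{gather}
Any continuous rule that adds $m$ points to an unordered configuration of $n$ points yields a section of~\eqref{eq:mixed}. The question of the existence of sections goes back to Fadell and Neuwirth~\cite{FN}. Gonçalves and Guaschi answered it for the pure braid groups of all closed surfaces~\cite{GG2}, and they initiated the study of~\eqref{eq:mixed} with the following result.

\begin{thm}[\cite{GG1}]\label{th:gg}
Let $M=\St$ and $n\geq 3$. If~\eqref{eq:mixed} has a section then $m$ is congruent to $0$, $(n-1)(n-2)$, $-n(n-2)$ or $-(n-2)$ modulo $n(n-1)(n-2)$. The converse holds if $n=3$.
\end{thm}

This obstruction comes from torsion. It belongs to a programme of understanding $B_n(\St)$ through its small subgroups, which led to the classification of its finite subgroups and, up to finitely many cases, of its virtually cyclic subgroups~\cite{GG3}. Torsion does not suffice for the splitting problem, and in positive genus there is none. The further obstructions that we shall find persist in every subgroup of finite index.

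It is convenient to express them using mapping class groups. Let $S=S_{g,n}$ be the orientable surface of genus $g$ with $n$ punctures, where $\chi(S)<0$. Let $\Mod(S)$ and $\PMod(S)$ be its mapping class group and pure mapping class group, let $\pi_S=\pi_1(S,y)$, and let $\A(S)$ be the mapping class group of $S$ with the extra marked point $y$. They are related by the Birman exact sequence
\begin{equation}\label{eq:birman}
1\longrightarrow \pi_S\longrightarrow \A(S)\longrightarrow \Mod(S)\longrightarrow 1.
\end{equation}
The strongest results that we know of for~\eqref{eq:mixed} and~\eqref{eq:birman} are due to Chen and Salter. The second part below had been announced by Mess~\cite{Me}.

\begin{thm}[\cite{CS1,CS2}]\label{th:cs}\mbox{}
\begin{enumerate}[(a)]
\item If $M=\St$ and $n\geq 6$ then~\eqref{eq:mixed} has a section if and only if $n(n-1)(n-2)$ divides $m$.
\item If $S$ is closed and of genus at least $4$ then~\eqref{eq:birman} has no section over any subgroup of finite index.
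\end{enumerate}
\end{thm}

They also constructed sections for the sphere when $n=4$, and they left open the case $n=5$. Sections over the whole of $\PMod(S)$ were studied by Chen~\cite{C}. For~\eqref{eq:mixed}, see also~\cite{GGP} for the torus and Klein bottle, and~\cite{Ma} for the projective plane.

The group $\A(S)$ acts on the circle at infinity of the universal cover of $S$, and it permutes the \emph{cusps}, by which we mean the parabolic fixed points of $\pi_S$. Let $s\colon\Gamma\to\A(S)$ be a section of~\eqref{eq:birman} over a subgroup $\Gamma$ of $\Mod(S)$. We say that $s$ is \emph{peripheral} if $s(\Gamma)$ fixes a cusp. Equivalently, $s(\Gamma)$ preserves up to isotopy an arc joining $y$ to a puncture, so the new point just accompanies an old one. Our main theorem needs only two moving points.

\begin{thm}\label{th:main}
Let $\Sigma$ be an orientable surface of finite type with $\chi(\Sigma)<0$, let $S=\Sigma\setminus\{x_1,x_2\}$, and let $\Gamma$ be a subgroup of finite index of $P_2(\Sigma)\subset\PMod(S)$. Then every section of~\eqref{eq:birman} over $\Gamma$ is peripheral.
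\end{thm}

From this we obtain the virtual sections of~\eqref{eq:birman} and~\eqref{eq:pure}.

\begin{thm}\label{th:birman}
Let $S=S_{g,n}$, where $\chi(S)<0$ and
\[(g,n)\notin\{(0,3),(0,4),(1,1),(1,2),(2,0)\}.\]
Let $\Gamma$ be of finite index in $\Mod(S)$. If $g\leq 1$ then every section of~\eqref{eq:birman} over $\Gamma$ is peripheral. If $g\geq 2$ then there is no section over $\Gamma$.
\end{thm}

\begin{thm}\label{th:virtual}
Let $M$ be of genus $g$. Suppose that $n\geq 5$ if $g=0$, that $n\geq 3$ if $g=1$, and that $n\geq 2$ if $g\geq 2$. Let $\Gamma$ be of finite index in $P_n(M)$, and let $S=S_{g,n}$. If $g\leq 1$ then the image in $\A(S)$ of any section of~\eqref{eq:pure} over $\Gamma$ fixes a cusp. If $g\geq 2$ then there is no section over $\Gamma$.
\end{thm}

The solution of the splitting problem is then as follows.

\begin{thm}\label{th:split}
Let $M$ be of genus $g$, let $m,n\geq 1$, and suppose that $n\geq 3$ if $g=0$. Then~\eqref{eq:mixed} has a section if and only if one of the following holds:
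\begin{enumerate}[(a)]
\item $g=0$, $n=3$ and $m\equiv 0,2\bmod 3$.
\item $g=0$, $n=4$ and $m\equiv 0,6,16,22\bmod 24$.
\item $g=0$, $n\geq 5$ and $n(n-1)(n-2)$ divides $m$.
\item $g=1$ and $n$ divides $m$.
\item $g\geq 2$ and $n=1$.
\end{enumerate}
\end{thm}

\begin{rems}\mbox{}
\begin{enumerate}[(a)]
\item The exceptions in Theorem~\ref{th:birman} are genuine. The group $\Mod(S_{0,3})$ is finite. The groups $\Mod(S_{0,4})$ and $\Mod(S_{1,1})$ are virtually free, so a basis of a subgroup of finite index may be lifted arbitrarily. For $S_{1,2}$ and $S_{2,0}$, the fixed points of the hyperelliptic involution give virtual sections that are not peripheral.
\item Theorem~\ref{th:birman} is a topological counterpart of the theorems of Hubbard and of Earle and Kra on holomorphic sections of the universal curve~\cite{Hu,EK}. See also~\cite{Hai} for the algebraic setting.
\item To our knowledge, Theorem~\ref{th:main}, Theorem~\ref{th:birman} in genus at most $3$, Theorem~\ref{th:split}(c) for $n=5$, and the non-existence statement in genus at least $2$ of Theorem~\ref{th:split} are new. We include proofs of the known cases, which are short. We do not treat non-orientable surfaces.
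\end{enumerate}
\end{rems}

Part~I is devoted to Theorem~\ref{th:main}. If we let one old point $x$ move, and record the motion of $y$ in the surface where $x$ has been filled in, we obtain a homomorphism $f_x$ between surface groups. In Section~\ref{sec:forget}, we show that the section is peripheral whenever the image of some $f_x$ has infinite index. In Section~\ref{sec:five}, we prove that this always happens for the five-punctured sphere, using the simplicity of the leading eigenvalue of a pseudo-Anosov map. In Section~\ref{sec:general}, we pass to an arbitrary surface by comparing growth rates under Dehn twists. Part~II contains the proofs of the other three theorems. Locating the new point by means of centralisers of twists, and concluding with the Euler class of a unit tangent bundle, are ideas taken from~\cite{Me,CS1,CS2}.

\part{Virtual sections: generalities and reduction}

\section{Generalities}\label{sec:gen}

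A general reference is~\cite{FM}. Boundary components of subsurfaces will be regarded as punctures. A \emph{curve} is simple, closed, and neither null-homotopic nor peripheral, and $T_c$ is the Dehn twist about the curve $c$. We identify $\A(S)$ with the group of lifts of mapping classes to the universal cover. It acts faithfully on $\pi_S$ by conjugation. An element of $\A(S)$ whose image in $\Mod(S)$ is pseudo-Anosov will be called a \emph{pseudo-Anosov lift}. A subgroup of $\pi_S$ is \emph{peripheral} if it fixes a cusp.

\begin{lem}\label{lem:pa}
Let $h\in\A(S)$ be a pseudo-Anosov lift.
\begin{enumerate}[(a)]
\item The element $h$ fixes at most one cusp.
\item A finitely-generated subgroup $H$ of $\pi_S$ that is normalised by $h$ is trivial, peripheral or of finite index.
\end{enumerate}
\end{lem}

\begin{proof}
No power of a pseudo-Anosov map preserves a non-trivial homotopy class of arcs between punctures, or a non-peripheral class of loops, because it rescales their intersection numbers with its invariant foliations. Part~(a) follows. If $H$ is of none of the three types in~(b) then the boundary of the convex core of the corresponding cover is a non-empty finite union of closed geodesics. These are permuted by $h$, which is impossible.
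\end{proof}

\begin{rem}\label{rem:normal}
If a subgroup of $\A(S)$ contains a pseudo-Anosov lift and fixes a cusp, this cusp is unique, and so is fixed by the normaliser of the subgroup. To prove that a section is peripheral, we may thus restrict it to any normal subgroup containing a pseudo-Anosov element.
\end{rem}

Given a multicurve $C$, let $\T_C$ be the tree dual to its preimage in the universal cover. Each vertex $v$ lies over a component $O$ of $S\setminus C$, called its \emph{type}, and its stabiliser $\pi_v$ in $\pi_S$ is a copy of $\pi_O$. The cusps of $O$ correspond to the edges at $v$ together with the cusps of $S$ lying in $v$. By Lemma~\ref{lem:pa}(a), an element that fixes $v$ and is pseudo-Anosov on $O$ fixes at most one of these.

\begin{lem}\label{lem:local}
Let $s$ be a section over a subgroup $\Gamma$ of finite index in $\PMod(S)$. Let $c$ be a curve, and let $O$ be a component of $S\setminus c$ that is not a pair of pants. Let $\Gamma_c$ be the subgroup of $\Gamma$ that preserves $c$ and each of its sides, and let $t$ generate $\Gamma\cap\langle T_c\rangle$. Then in $\T_c$, one of the following holds:
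\begin{enumerate}[(a)]
\item $s(\Gamma_c)$ fixes a vertex $v$ of type $O$, and $s(t)$ acts trivially on $\pi_v$.
\item $s(\Gamma_c)$ fixes a vertex not of type $O$, an edge, or a cusp lying in a vertex of type $O$.
\end{enumerate}
\end{lem}

\begin{proof}
The element $t$ is central in $\Gamma_c$. Choose $g\in\Gamma_c$ that is pseudo-Anosov on $O$. If $s(t)$ were hyperbolic on $\T_c$ then $s(g)$ would translate along its axis, and some $s(g^at^b)$ with $a\neq 0$ would fix the axis pointwise. It would then fix two edges at a vertex of type $O$, which is impossible. So $s(t)$ is elliptic.

At each fixed vertex $v$, $s(t)$ acts on $\pi_v$ as conjugation by some $u_v\in\pi_v$. If $u_v\neq 1$, it fixes at most one edge at $v$. For adjacent fixed vertices $v$ and $w$, the elements $u_v$ and $u_w$ differ by a non-trivial element of the edge group, so are not both trivial. Hence the fixed subtree has diameter at most $2$, and $s(\Gamma_c)$ fixes its centre. It remains to consider the case where the centre is a vertex $v$ of type $O$ and $u_v\neq 1$. Then $u_v$ is fixed by $s(\Gamma_c)$, so it is peripheral in $O$ by Lemma~\ref{lem:pa}(b). Thus $s(\Gamma_c)$ fixes the corresponding edge or cusp.
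\end{proof}

\section{Reduction via the point-pushing subgroups}\label{sec:forget}

Let $x$ be a puncture of $S$ such that $S'=S\cup\{x\}$ has negative Euler characteristic. Taking $x$ as basepoint, we regard $\PMod(S)$ as a subgroup of $\A(S')$. It contains the point-pushing subgroup $\pi_{S'}$, and the latter contains pseudo-Anosov elements of $S$ by a theorem of Kra~\cite{Kr}.

Let $s$ be a section over $\Gamma\subset\PMod(S)$, and suppose that $F_x=\Gamma\cap\pi_{S'}$ is of finite index in $\pi_{S'}$. Filling in $x$ turns $s$ into a homomorphism $s_x\colon\Gamma\to\A(S')$, where the basepoint is now $y$. For all $g\in\Gamma$, the elements $g$ and $s_x(g)$ have the same image in $\Mod(S')$. So $s_x$ restricts to a homomorphism $f_x\colon F_x\to\pi_{S'}$, which satisfies
\begin{equation}\label{eq:equiv}
f_x(g\gamma g^{-1})=s_x(g)\,f_x(\gamma)\,s_x(g)^{-1}\quad\text{for all $g\in\Gamma$ and $\gamma\in F_x$.}
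\end{equation}

\begin{prop}\label{prop:infinite}
Suppose that the image of $\Gamma$ in $\Mod(S')$ contains a pseudo-Anosov element. If $f_x(F_x)$ is of infinite index in $\pi_{S'}$ then $s$ is peripheral.
\end{prop}

\begin{proof}
Let $g\in\Gamma$ have pseudo-Anosov image in $\Mod(S')$, let $N=s(F_x)$, and let $R=S'\setminus\{y\}$. We now regard $s(\Gamma)$ as a subgroup of $\A(R)$, with basepoint $x$. Its projection to $\Mod(R)$ is given by $s_x$, and the map to $\A(S')$ that fills in $y$ is inverse to $s$.

We claim that after replacing $g$ by a power, there is a curve $d$ in $R$, bounding a disc that contains just $y$ and one puncture of $S'$, which is preserved by $s_x(g)$ and $f_x(F_x)$. By~\eqref{eq:equiv} and Lemma~\ref{lem:pa}(b), $f_x(F_x)$ is trivial or peripheral. If it is non-trivial, its cusp is fixed by $s_x(g)$, and we take $d$ to surround the corresponding arc. If it is trivial then $N$ is a finitely-generated, non-cyclic subgroup of $\pi_R$ normalised by $s(g)$. Its index is infinite, because it meets the kernel of $\pi_R\to\pi_{S'}$ trivially. By Lemma~\ref{lem:pa}(b), $s_x(g)$ is not pseudo-Anosov on $R$. It has infinite order, so a power of it preserves a curve $d$. As it is pseudo-Anosov on $S'$, $d$ must become peripheral there. This proves the claim.

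So $N$ and $s(g)$ act on the tree $\T_d$ of $R$. Call a vertex \emph{inner} if it lies over the disc bounded by $d$, and \emph{outer} otherwise. If $v$ is outer, filling in $y$ identifies $\pi_v$ with $\pi_{S'}$, and the edges at $v$ with certain cusps of $S'$. The stabiliser of $v$ acts on these through its image in $\A(S')$. In particular, the edge stabilisers of $N\cong F_x$ are cyclic.

Suppose that $N$ fixes no vertex. Being finitely generated, it has a minimal invariant subtree $\T_0$, with finite quotient. This subtree is preserved by $s(g)$, and the vertex stabilisers $N_v$ are finitely generated. Let $v$ be an outer vertex of $\T_0$. It has at least two edges in $\T_0$, and it is fixed by some $h\in Ns(g)^k$ with $k\geq 1$. The subgroup $N_v$ is of infinite index in $N$, since otherwise $N$ would have a finite orbit, and hence a fixed vertex. Applying Lemma~\ref{lem:pa}(b) to the image of $h$ in $\A(S')$, we see that the image of $N_v$ is trivial or peripheral.

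The edges of $\T_0$ at $v$ form finitely many $N_v$-orbits, which are permuted by $h$. If $N_v$ is trivial, a power of $h$ fixes two of these edges. If not, $h$ fixes the cusp of $N_v$; we then choose an edge corresponding to a different cusp, and this edge is fixed by an element of $N_vh^j$ for some $j\geq 1$. In both cases we contradict Lemma~\ref{lem:pa}(a).

Hence $N$ fixes a vertex. This vertex is not inner, for otherwise $F_x$ would normalise a non-trivial peripheral subgroup of $\pi_{S'}$. The stabiliser in $\A(R)$ of an outer vertex preserves the curve in $R\setminus\{x\}$ obtained from $d$ by placing $x$ in that outer region~\cite[Section~7]{KLS}. This curve surrounds an arc from $y$ to a puncture of $S$. Thus $s(F_x)$ fixes a cusp of $S$, and Remark~\ref{rem:normal} completes the proof.
\end{proof}

\section{The five-punctured sphere}\label{sec:five}

In this section, $S=S_{0,5}$, and $s$ is a section over a subgroup $\Gamma$ of finite index in $\PMod(S)$. For a puncture $x$, we view $S'=S\cup\{x\}$ as the quotient of a flat torus by $\pm 1$, with the four branch points removed. Killing the squares of the peripheral loops gives a homomorphism from $\pi_{S'}$ to the plane group $W=\Z^2\rtimes\{\pm1\}$. Simple peripheral loops are sent to half-turns, and loops along curves are sent to non-trivial translations.

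The non-trivial peripheral elements of $F_x$ are the powers of twists $T_c$ lying in $\Gamma$, where $c$ surrounds $x$ and one other puncture. Such an element is centralised by $\Gamma_c$, whose image in $\Mod(S')$ is of finite index. By~\eqref{eq:equiv} and Lemma~\ref{lem:pa}(b), it follows that:
\begin{equation}\label{eq:periph}
\text{$f_x$ sends peripheral elements to trivial or peripheral elements.}
\end{equation}

\begin{lem}\label{lem:eigen}
Suppose that $f_x(F_x)$ is of finite index in $\pi_{S'}$.
\begin{enumerate}[(a)]
\item If $\gamma\in F_x$ has infinite order in $W$ then so does $f_x(\gamma)$.
\item Some peripheral element of $F_x$ has non-trivial image under $f_x$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $F'$ consist of those $\gamma\in F_x$ for which both $\gamma$ and $f_x(\gamma)$ are sent to translations, and let $\tau(\gamma),\tau'(\gamma)\in\Z^2$ be the respective translation vectors. Then $F'$ is of finite index in $F_x$ and normal in $\Gamma$. Let $X$ be the corresponding cover of $S'$. It is a translation surface, and its compactification $\overline X$ is a branched cover of the torus.

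Choose $g\in\Gamma$ with pseudo-Anosov image in $\Mod(S')$. After replacing $g$ by its square, both $g$ and $s_x(g)$ act on $\Z^2$ by the same hyperbolic matrix $A$, with eigenvalues $\lambda>1$ and $\lambda^{-1}$. The action of $g$ on $F'$ is induced by an affine map of $X$ with derivative $A$, whose invariant foliations are orientable. By~\cite[Theorem~5.3]{McM}, $\lambda$ and $\lambda^{-1}$ are simple eigenvalues of this map on $H^1(\overline X;\mathbb R)$. The same is true on $H^1(X;\mathbb R)$, the additional eigenvalues being roots of unity.

By~\eqref{eq:equiv}, the coordinates of both $\tau$ and $\tau'$ in an eigenbasis of $A$ are eigenvectors for these two eigenvalues. So $\tau'=D\tau$, where $D$ is diagonal in this basis. Since $\tau(F')$ and $\tau'(F')$ are of finite index in $\Z^2$, the matrix $D$ is invertible. Part~(a) follows by taking a power of $\gamma$ lying in $F'$.

The two coordinates of $\tau$ extend to classes on $\overline X$ whose cup product is the area, and so is non-zero. The same then holds for $\tau'$. If $f_x$ killed all peripheral elements then $\tau'$ would factor through a homomorphism from $\pi_1(\overline X)$ to a free group, and this cup product would vanish. This proves~(b).
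\end{proof}

\begin{prop}\label{prop:five}
Every section over a subgroup of finite index of $\PMod(S_{0,5})$ is peripheral.
\end{prop}

\begin{proof}
Let $x_1,\ldots,x_5$ be the punctures, and write $F_i$ and $f_i$ for $F_{x_i}$ and $f_{x_i}$. By Proposition~\ref{prop:infinite}, it suffices to obtain a contradiction if all five of the $f_i$ have image of finite index.

By Lemma~\ref{lem:eigen}(b), there is a curve $c$, surrounding $x_4$ and $x_5$ say, such that $f_5(t)\neq 1$, where $t$ generates $\Gamma\cap\langle T_c\rangle$. Let $O$ be the side of $c$ containing $x_1,x_2$ and $x_3$. If $v$ is a vertex of type $O$ then filling in $x_5$ maps $\pi_v$ isomorphically onto $\pi_{S\cup\{x_5\}}$. So case~(a) of Lemma~\ref{lem:local} would imply that $f_5(t)=1$. This leaves two possibilities.

\medskip\noindent\emph{First case: $s(\Gamma_c)$ fixes a cusp over $x_j$, where $j\leq 3$.} Choose $k\in\{1,2,3\}$ different from $j$. Let $\gamma\in F_k\cap\Gamma_c$ be a non-trivial power of the push of $x_k$ along a loop in $O$ parallel to $c$. Then $\gamma$ has infinite order in $W$. But $f_k(\gamma)$ fixes a cusp, so has finite order in $W$. This contradicts Lemma~\ref{lem:eigen}(a).

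\medskip\noindent\emph{Second case: $s(\Gamma_c)$ fixes a vertex over the pair of pants containing $x_4$ and $x_5$.} This includes the case of a fixed edge. Let $H$ be the group of this vertex. For $k\leq 3$, $H$ embeds in $\pi_{S\cup\{x_k\}}$ as a self-normalising subgroup with trivial centraliser.

Let $d$ be any curve in $O$ surrounding $x_2$ and $x_3$. For suitable $N\geq 1$, $T_d^N$ is a peripheral element of $F_2$ that lies in $\Gamma_c$. So $f_2(T_d^N)$ normalises $H$, hence belongs to $H$, and is trivial or peripheral by~\eqref{eq:periph}. Doubling $N$, we see that $s(T_d^N)$ acts on $H$ as conjugation by an element $u_d\in H$ that is conjugate to an even power of a loop around $x_4$ or $x_5$.

Now let $b$ be the push of $x_1$ along a loop in $O$ parallel to $c$, oriented so that $b=T_dT_c^{-1}$ for such a curve $d$. Let $a$ be the push of $x_1$ along a simple loop in $O$ around $x_2$, and let $d'=a(d)$. For suitable $N$, the element
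\[\gamma=b^Nab^{-N}a^{-1}=T_d^N\,T_{d'}^{-N}\]
belongs to $F_1$. It has infinite order in $W$, because $b$ is a non-trivial translation and $a$ is a half-turn. On the other hand, $f_1(\gamma)$ acts on $H$ as conjugation by $u_du_{d'}^{-1}$, so it is equal to this element, and is trivial in $W$. This again contradicts Lemma~\ref{lem:eigen}(a).
\end{proof}

\section{Proof of the main theorem}\label{sec:general}

We adopt the notation of Theorem~\ref{th:main}. If $\Sigma$ is a pair of pants then $P_2(\Sigma)=\PMod(S_{0,5})$, and Proposition~\ref{prop:five} applies, so we suppose otherwise. Set
\[S'=\Sigma\setminus\{x_1\},\quad \pi=\pi_{S'},\quad F=F_{x_2}\quad\text{and}\quad f=f_{x_2}.\]
By Remark~\ref{rem:normal}, we may assume that $\Gamma$ is characteristic in $P_2(\Sigma)$. Its image $\Gamma'$ in $\PMod(S')$ is then normal. It is of finite index in the group of pushes of $x_1$, so contains pseudo-Anosov elements. Thus Proposition~\ref{prop:infinite} applies to $x_2$, and by symmetry to $x_1$. We may therefore assume that \emph{$f(F)$ is of finite index in $\pi$}.

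Give $S'$ a hyperbolic metric in which the punctures are replaced by geodesic boundary components. For $\delta\in\pi$, let $|\delta|$ be the length of its closed geodesic. This is comparable to cyclically-reduced word length, so there is a constant $L$ with $|f(\gamma)|\leq L|\gamma|$ for all $\gamma\in F$. By~\eqref{eq:equiv}, it follows that
\begin{equation}\label{eq:lip}
|g\cdot f(\gamma)|\leq L\,|g\cdot\gamma|\quad\text{for all $g\in\Gamma'$ and $\gamma\in F$,}
\end{equation}
where $g$ acts on conjugacy classes.

We recall the effect of a twist about a curve $b$. The axis of $\delta$ crosses $i(\delta,b)$ lifts of $b$ in each period, $i$ being the geometric intersection number. It stays boundedly close to the path made of segments of these lifts and the common perpendiculars between consecutive ones. Applying $T_b^k$ changes the signed length of each of these segments by $k|b|$. So the geodesic of $T_b^k\delta$ runs along $b$ for a length linear in $k$ if $i(\delta,b)>0$, and there is a constant $C$ such that for all $\delta$ and $k$,
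\begin{equation}\label{eq:twist}
\bigl|\,|T_b^k\delta|-|k|\,i(\delta,b)\,|b|\,\bigr|\leq C|\delta|.
\end{equation}

\begin{lem}\label{lem:disjoint}
Let $b$ be a curve in $S'$, and let $\gamma\in F$. If $i(\gamma,b)=0$ then $i(f(\gamma),b)=0$.
\end{lem}

\begin{proof}
Choose $g\in\Gamma'$ with $i(gb,b)>0$, and for $k\geq 1$, let $g_k=T_b^kgT_b^{-k}\in\Gamma'$. Then $|g_k\gamma|=|T_b^kg\gamma|=O(k)$. Suppose that $\delta=f(\gamma)$ crosses $b$. The class $\delta_k=gT_b^{-k}\delta=T_{gb}^{-k}g\delta$ has length $O(k)$, and it runs along $gb$ for a length linear in $k$. Hence $i(\delta_k,b)$ grows linearly. By~\eqref{eq:twist}, $|g_k\delta|=|T_b^k\delta_k|$ grows quadratically, which contradicts~\eqref{eq:lip}.
\end{proof}

In what follows, $P$ denotes a $\pi_1$-injective pair of pants in $\Sigma$ containing $x_1$ and $x_2$, taken up to isotopy fixing these two points. Let $Z_P=P\setminus\{x_1\}$, which is a four-holed sphere, and let $F_P=F\cap\pi_1(Z_P,x_2)$. We call $P$ \emph{active} if $f(F_P)$ contains a conjugate of a non-zero power of a curve that is non-peripheral in $Z_P$.

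\begin{lem}\label{lem:inner}
If $P$ is active then there exists a unique $w_P\in\pi$ such that $f(\gamma)=w_P\gamma w_P^{-1}$ for all $\gamma\in F_P$.
\end{lem}

\begin{proof}
Uniqueness holds because $F_P$ is not cyclic. Write $Z=Z_P$, $Y=Z\setminus\{x_2\}$ and $\Gamma_P=\Gamma\cap P_2(P)$, and consider the tree of $S'$ dual to the non-peripheral components of $\partial P$. By Lemma~\ref{lem:disjoint}, every element of $f(F_P)$ is elliptic. So this finitely-generated group fixes a vertex~\cite[Section~I.6.5]{Se}. Since $P$ is active, the vertex is unique and of type $Z$. After conjugating $s$ by an element of $\pi_S$, we may suppose that its group is $\pi_1(Z)$. The group $s_{x_2}(\Gamma_P)$ normalises $f(F_P)$, so it fixes this vertex too.

Let $\widehat S$ be the cover of $S'$ with group $\pi_1(Z)$. Its core is a copy of $Z$, which contains one preimage $\widehat x$ of $x_2$, and $\widehat S\setminus\{\widehat x\}$ deformation retracts onto $Y$. Let $g\in\Gamma_P$, represented by a homeomorphism supported in $P$. The lift $s(g)$ descends to a homeomorphism of $\widehat S$ that acts as $g$ on the core, and in particular fixes $\widehat x$. Filling in all the other preimages of $x_2$, we obtain from $s(g)$ an element $\overline s(g)\in\A(Y)$ lying over $g$.

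Thus $\overline s$ is a section over the subgroup $\Gamma_P$ of finite index in $P_2(P)=\PMod(Y)$. The homomorphism associated with $\overline s$ and the puncture $x_2$ is the restriction of $f$ to $F_P$. By Proposition~\ref{prop:five}, $\overline s(\Gamma_P)$ fixes a cusp of $Y$. This cusp lies over $x_2$, for otherwise $f(F_P)$ would be peripheral in $Z$. After filling in $x_2$, the lifts $\overline s(g)$ therefore all fix the same preimage of $x_2$ in the universal cover of $Z$. This says that $\overline s_{x_2}$ is conjugate to the inclusion by an element of $\pi_1(Z)$, as required.
\end{proof}

\begin{lem}\label{lem:active}
There exists an active pair of pants.
\end{lem}

\begin{proof}
Take any $P$. The push of $x_1$ around one of its boundary components is $T_{a_2}T_{a_1}^{-1}$, where $a_1$ is that component and $a_2$ is non-peripheral in $Z_P$. If $a_1$ is peripheral in $S'$, its twist is trivial. Some $h\in\Gamma$, lying over a non-zero power of this push, acts on the cover of $S'$ associated with $F$ as a product of twists about lifts of $a_1$ and $a_2$.

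As $f(F)$ is of finite index, there exists $\gamma\in F$ with $i(f(\gamma),a_2)>0$. For all $k$, the element $h^k\gamma h^{-k}$ is conjugate in $F$ to $u_1\gamma_1^k\cdots u_r\gamma_r^k$. Here the $u_j$ and $\gamma_j$ are elements of $F$ independent of $k$, and each $\gamma_j$ is conjugate in $\pi$ to a power of $a_1$ or $a_2$.

By~\eqref{eq:equiv}, the geodesic of $f(u_1)f(\gamma_1)^k\cdots f(u_r)f(\gamma_r)^k$ runs along $a_2$ for a length linear in $k$. On the other hand, by hyperbolicity, each period of its axis stays within a bounded distance of a path made of $r$ bounded segments and $r$ segments of translates of the axes of the $f(\gamma_j)$. So for some $j$, such translates stay close to lifts of $a_2$ along arbitrarily long segments. By discreteness, $f(\gamma_j)$ is conjugate to a non-zero power of $a_2$. Now $\gamma_j$ lies in a conjugate of $\pi_1(Z_P)$. Hence the image of $P$ under a suitable push of $x_2$ is active.
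\end{proof}

Say that $P$ and $P'$ are \emph{adjacent} if, up to isotopy, they both contain the same $\pi_1$-injective annulus containing $x_1$ and $x_2$.

\begin{lem}\label{lem:connected}
For all $g\in P_2(\Sigma)$, there is a chain of adjacent pairs of pants from $P$ to $g(P)$.
\end{lem}

\begin{proof}
Fix a disc $D\subset P$ containing $x_1$ and $x_2$. An essential simple arc $\alpha$ outside $D$ with both endpoints on $\partial D$ determines an annular neighbourhood of $D\cup\alpha$. This annulus lies in a pair of pants, since $\chi(\Sigma)<0$. Conversely, every pair of pants containing $D$ contains such an arc.

Any two such arcs are joined by a sequence of arcs in which consecutive terms are disjoint~\cite{Hat}. If $\alpha$ and $\alpha'$ are disjoint and non-isotopic, a neighbourhood of $D\cup\alpha\cup\alpha'$ is a $\pi_1$-injective pair of pants or one-holed torus. In the second case, an arc parallel to the boundary of this torus spans a pair of pants with each of $\alpha$ and $\alpha'$. It follows that all pairs of pants containing $D$ belong to the same class for the equivalence relation generated by adjacency.

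The stabiliser of this class in $P_2(\Sigma)$ thus contains $P_2(P')$ for every $P'\supset D$. These subgroups generate $P_2(\Sigma)$, because they contain the pushes of $x_1$ and $x_2$ along standard simple generating loops based in $D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $P$ be active, let $w=w_P$, and let $P'$ be adjacent to $P$ along an annulus $U$. The group $F\cap\pi_1(U\setminus\{x_1\},x_2)$ is not cyclic, and it contains a power of the component of $\partial U$ that is non-peripheral in $Z_{P'}$. On this group, $f$ is conjugation by $w$. So $P'$ is active, and $w_{P'}=w$.

By Lemma~\ref{lem:connected}, $f$ is therefore conjugation by $w$ on the subgroup $K$ generated by the $F_{g(P)}=gF_Pg^{-1}$, where $g\in P_2(\Sigma)$. This subgroup is non-cyclic and normal in $P_2(\Sigma)$. Let $g\in\Gamma$. By~\eqref{eq:equiv}, $s_{x_2}(g)$ and $wgw^{-1}$ act in the same way on $wKw^{-1}$. They differ by an element of $\pi$, which must be trivial since it centralises a non-cyclic subgroup. Hence $s_{x_2}(g)=wgw^{-1}$ for all $g\in\Gamma$.

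Now take $g\in F_{x_1}$, and fill in $x_1$ as well. The image of $wgw^{-1}$ in $\A(\Sigma)$ is trivial. So $f_{x_1}(F_{x_1})$ lies in the kernel of $\pi_{\Sigma\setminus\{x_2\}}\to\pi_\Sigma$, which is of infinite index. Proposition~\ref{prop:infinite}, applied to $x_1$, shows that $s$ is peripheral.
\end{proof}

\part{Splitting of the Birman and Fadell--Neuwirth sequences}

\section{Classification of the virtual sections}

We first rule out peripheral sections in higher genus.

\begin{lem}\label{lem:euler}
Let $M$ be of genus $g\geq 2$, let $n\geq 1$, and let $S=S_{g,n}$. Then~\eqref{eq:birman} has no peripheral section over a subgroup of finite index of $P_n(M)\subset\PMod(S)$.
\end{lem}

\begin{proof}
The stabiliser of a cusp over the $i$th puncture, restricted to $P_n(M)$, is a central extension of this group by $\Z$. It is the fundamental group of the circle bundle over the aspherical space $F_n(M)$ obtained by pulling back the unit tangent bundle of $M$ along the $i$th coordinate. Its Euler class is $(2-2g)\omega_i$, where $\omega_i$ is the pull-back of the orientation class.

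The kernel of $H^2(M^n;\mathbb Q)\to H^2(F_n(M);\mathbb Q)$ is spanned by the classes of the diagonals. Their components in the summands $H^1(M)\otimes H^1(M)$ are linearly independent, so $\omega_i$ is not in this kernel. By transfer, the Euler class remains non-zero on every subgroup of finite index, so the extension does not split there.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:virtual}]
Let $\Sigma$ be the complement in $M$ of $n-2$ of the points. By hypothesis $\chi(\Sigma)<0$, and $P_2(\Sigma)$ is the kernel of $P_n(M)\to P_{n-2}(M)$. Compose a section over $\Gamma$ with the natural map $P_{n+1}(M)\to\A(S)$. The image of the normal subgroup $\Gamma\cap P_2(\Sigma)$ fixes a cusp by Theorem~\ref{th:main}, and hence so does that of $\Gamma$ by Remark~\ref{rem:normal}. If $g\geq 2$, this contradicts Lemma~\ref{lem:euler}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:birman}]
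By Remark~\ref{rem:normal}, we may suppose that $\Gamma\subset\PMod(S)$. Let $s$ be a section over $\Gamma$. By Lemma~\ref{lem:euler}, it suffices to show that $s$ fixes a cusp; for a closed surface, this is already a contradiction.

If $n\geq 2$ then $S=\Sigma\setminus\{x_1,x_2\}$ with $\chi(\Sigma)<0$, and we apply Theorem~\ref{th:main} to the normal subgroup $\Gamma\cap P_2(\Sigma)$.

So let $n\leq 1$, in which case $g\geq 2$ and $(g,n)\neq(2,0)$. Let $c$ be a non-separating curve. The surface $O=S\setminus c$ is $S_{g-1,n+2}$, and is covered by the previous paragraph. In case~(a) of Lemma~\ref{lem:local}, the action of $s(\Gamma_c)$ on $\pi_v$ defines a section for $O$ over the group $\Gamma_c/\langle t\rangle$, which is of finite index in $\PMod(O)$. This section is peripheral. So in both cases of that lemma, $s(\Gamma_c)$ fixes an object $\xi_c$ that is either a lift of $c$ or a cusp of $S$. It is unique by Lemma~\ref{lem:pa}(a), so $\xi_{h(c)}=s(h)\xi_c$ for all $h\in\Gamma$.

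Let $c$ and $d$ be disjoint curves whose union has connected complement. Some $h\in\Gamma_c\cap\Gamma_d$ is pseudo-Anosov on this complement, and $s(h)$ fixes $\xi_c$ and $\xi_d$. If these were distinct, $s(h)$ would fix the path between them in $\T_{c\cup d}$, and so would fix two of the edges or cusps at some vertex. This is impossible. Thus $\xi_c=\xi_d$, and this object must be a cusp. Since $g\geq 2$, any two non-separating curves are joined by a chain of such pairs~\cite[Theorem~1.1]{Har}. So $\xi_c$ is independent of $c$, and is fixed by $s(\Gamma)$.
\end{proof}

\section{Necessity of the conditions of Theorem~\ref{th:split}}\label{sec:nec}

Let $s$ be a section of~\eqref{eq:mixed}, and let $\Gamma$ be the normal subgroup of finite index of those $\beta\in B_n(M)$ for which $s(\beta)$ is pure. For each new point $y$, forgetting the other new points gives a section $s^y$ of~\eqref{eq:pure} over $\Gamma$. If $g\geq 2$ then $n=1$ by Theorem~\ref{th:virtual}. We now consider the torus and the sphere.

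\medskip\noindent\emph{The torus.} We may suppose that $n\geq 2$. Let $z\in\Gamma$ be the central braid in which all points are translated along a loop of class $\zeta\in H_1(M)$. Then $s^y(z)$ is the product of the same translation of $n+1$ points and an element $u\in\pi_S$. As $u$ is centralised by pseudo-Anosov lifts, it is trivial or peripheral by Lemma~\ref{lem:pa}(b). So each new string of $s(z)$ has class $\zeta$.

The sum of the classes of the old strings identifies $H_1(B_n(M))$ modulo torsion with $H_1(M)$. The sum of the classes of the new strings of $s(\beta)$ thus defines an endomorphism of $H_1(M)\cong\Z^2$. It sends $n\zeta$ to $m\zeta$ for all $\zeta$ in a subgroup of finite index. Hence $n$ divides $m$.

\medskip
For the sphere, write $\mathcal M_n=\Mod(S_{0,n})$, and let $\mathcal M_{n,m}$ be the subgroup of $\mathcal M_{n+m}$ that preserves the set of old points. If $n\geq 3$ then $\mathcal M_n$ is the quotient of $B_n(\St)$ by the full twist, which is central and is its unique element of order $2$ (see~\cite{GG3}). The homomorphism~\eqref{eq:mixed} sends full twist to full twist. So $B_{n,m}(\St)$ is the fibre product of $\mathcal M_{n,m}$ and $B_n(\St)$ over $\mathcal M_n$, and~\eqref{eq:mixed} has a section if and only if $\mathcal M_{n,m}\to\mathcal M_n$ does. From now on, $s$ denotes a section of the latter. Recall that finite subgroups of these groups are realised by groups of rotations.

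\medskip\noindent\emph{The sphere, $n\geq 5$.} By Theorem~\ref{th:virtual}, $s^y(\Gamma)$ fixes a unique cusp. Let $a(y)$ be the old point under it. By uniqueness, the map $a$ is $\mathcal M_n$-equivariant. So $m=nk$, where $k$ is the cardinality of any fibre of $a$.

For $i\in\{1,2\}$, let $r\in\mathcal M_n$ be a rotation of order $n-i$ that fixes an old point $x$. These are the images of the torsion elements $\alpha_1$ and $\alpha_2$ of~\cite{GG3}. Suppose that $s(r)$ fixes a new point $y$. It then gives a non-trivial element of finite order of $\A(S)$ that normalises $s^y(\Gamma)$, and so fixes its cusp. But such an element is conjugate to a rotation of the circle at infinity, which is a contradiction. So the rotation $s(r)$ permutes $a^{-1}(x)$ freely. Hence $k$ is divisible by both $n-1$ and $n-2$, and $n(n-1)(n-2)$ divides $m$.

\medskip\noindent\emph{The sphere, $n=3$ or $4$.} Here the conditions are those of Theorem~\ref{th:gg}.

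\section{Realisation of the sections}

It remains to construct a section in each of the cases listed in Theorem~\ref{th:split}.

\medskip\noindent\emph{Case (a).} This is part of Theorem~\ref{th:gg}.

\medskip\noindent\emph{Case (b).} We have $\mathcal M_4\cong V\rtimes\operatorname{PSL}_2(\Z)$, where $V\cong\Z_2\oplus\Z_2$ acts freely on the four points~\cite[Proposition~2.7]{FM}. Consequently
\[\mathcal M_4\cong\operatorname{Dih}_8\ast_V A_4,\]
the factors being the rotation groups of a square and of a tetrahedral configuration; compare~\cite{GJM}. It suffices to lift the two factors in such a way that the lifts agree on $V$.

Apart from the old points, the non-free orbits of $\operatorname{Dih}_8$ have cardinalities $2$ and $4$, and their union is the set $E$ of the six points fixed by the involutions of $V$. For $A_4$, they have cardinalities $4$ and $6$, the second orbit being $E$. Thus for each of the two groups, there is an invariant set of $m$ new points that:
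\begin{enumerate}[(i)]
\item is disjoint from $E$, if $m\equiv 0,16\bmod 24$, because then $m\equiv 0\bmod 8$ and $m\equiv 0,4\bmod 12$.
\item contains $E$, if $m\equiv 6,22\bmod 24$, because then $m-6$ satisfies the same congruences.
\end{enumerate}
An affine map of the underlying flat structures identifies the square and tetrahedral configurations $V$-equivariantly, and compatibly with their markings. In the quotient by $V$, the two sets of new points contain the same cone points, and have the same number of other points. So they are related by an isotopy fixing the cone points and the old point. Lifting this isotopy makes the two sets coincide, while keeping the same action of $V$. The resulting lifts of $\operatorname{Dih}_8$ and $A_4$ agree on $V$.

\medskip\noindent\emph{Case (c).} We use a version of the cabling construction of~\cite{CS1}. Write $m=\ell n(n-1)(n-2)$. Given old points $x_1,\ldots,x_n$ in the Riemann sphere, let $\mu_{ijk}$ be the Möbius transformation sending $(x_i,x_j,x_k)$ to $(0,1,\infty)$. Let $R_i$ be the product of the $\mu_{ijk}$ over all ordered pairs $(j,k)$ of distinct indices different from $i$. Its only zero is $x_i$, and this zero has order $(n-1)(n-2)$. If $\varepsilon>0$ is a sufficiently small continuous function of the unordered configuration then the union of the sets $R_i^{-1}(\{\varepsilon,2\varepsilon,\ldots,\ell\varepsilon\})$ consists of $m$ distinct new points, which vary continuously.

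\medskip\noindent\emph{Case (d).} We add $m/n$ small, distinct translates of the configuration in a fixed direction.

\medskip\noindent\emph{Case (e).} Choose disjoint, parallel, non-separating curves $c_1,\ldots,c_m$. For each $j$, let $\rho_j\colon M\to c_j$ be a retraction followed by a non-trivial rotation of $c_j$. For every $x\in M$, the points $\rho_1(x),\ldots,\rho_m(x)$ are distinct from each other and from $x$.

\medskip
Together with Section~\ref{sec:nec}, this completes the proof of Theorem~\ref{th:split}.\qed

\end{document}
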